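# Pointwise Heat Kernel Comparisons on Euclidean Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the heat kernel on a Euclidean polyhedral complex of bounded geometry with the random walk on any bounded degree graph quasi-isometric to it. At every time $t\ge1$, and every pair of points the walk can join in that time, each kernel is bounded by a fixed power of the other. No group action is needed, and an example shows that the power cannot be removed. We then turn to complexes with a co-compact action of an amenable group, and construct a random walk on the group which matches the heat kernel with time dilation tending to one. These results contain and sharpen a theorem of Pivarski.

# 1. Setup for Complexes and Graphs

## 1.1 Introduction

Our question is how much of the heat kernel of a complex is determined by its large scale geometry.

A Euclidean complex $X$ consists of convex polytopes glued along faces. Write $h_t(x,y)$ for its heat kernel and $\mu$ for its measure. On a graph, write $p_n(a,b)$ for the transition probabilities of the lazy simple random walk. Suppose that a finitely generated group $G$ acts on $X$ with a bounded fundamental domain $Y$. The main theorem of Pivarski's thesis [P1] then says that
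$$\sup_{x\in X}h_t(x,x)\approx p_{2\lceil t\rceil}(e,e),\qquad t>1, \tag{1}$$
where the walk is on a Cayley graph of $G$. Here $f\approx g$ means $C_1f(C_2t)\le g(t)\le C_3f(C_4t)$. Laziness makes no difference to this statement.

This comparison needs a group, sees only the diagonal, and allows an unspecified dilation of time. Our first theorem removes the first two restrictions.

**Theorem A.** *Let $X$ be a complex of bounded geometry, and let $\Phi:X\to\Gamma$ be a quasi-isometry to an infinite connected graph of bounded degree. There is a constant $C$ such that*
$$C^{-1}\,p_{\lfloor t\rfloor}(\Phi x,\Phi y)^{C}\le h_t(x,y)\le C\,p_{\lfloor t\rfloor}(\Phi x,\Phi y)^{1/C}$$
*for all $x,y\in X$ and all $t\ge\max(1,d_\Gamma(\Phi x,\Phi y))$.*

For $1\le t<d_\Gamma(\Phi x,\Phi y)$ the transition probability is zero, so these times must be excluded. The same comparison holds between two graphs, for instance two Cayley graphs of one group. Example 3.2.2 shows that the exponent can be arbitrarily large, even on the diagonal and even if time is dilated.

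The comparison (1) originates with Pittet and Saloff-Coste [PtS], who treated groups and covering manifolds. It was extended to local Dirichlet spaces in [P2], and [BPS] gives a spectral form. Without a group, quasi-isometries are known to preserve regular uniform upper bounds and two-sided Gaussian bounds [CS, T]. Pointwise estimates are also known for particular classes of spaces, such as the book-like graphs of [DS]. Theorem A differs in that it holds at each pair of points and assumes nothing about the form of either kernel. To our knowledge its off-diagonal part is new even for Cayley graphs.

Our second theorem returns to the setting of (1) and addresses the dilation.

**Theorem B.** *Let an infinite, finitely generated, amenable group $G$ act on $X$ with bounded fundamental domain $Y$. There are a constant $C$ and a symmetric probability measure $\nu$ on $G$, with full support and a finite exponential moment, for which the following holds. Put $q_n=\nu^{*n}(e)=e^{-\psi(n)}$ and $n=\lfloor t\rfloor$. For fixed $\delta,R>0$, as $t\to\infty$,*
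$$(1-o(1))\max\Big\{q_{\lceil(1+\delta)n\rceil},\ q_ne^{-C\psi(n)^2/n}\Big\}\le\mu(Y)\,h_t(x,y)\le(1+o(1))\,q_n,$$
*uniformly for $d_X(x,y)\le R$. In particular $\log h_t(x,y)/\log q_n\to1$. If $\psi(n)=o(\sqrt n)$, then*
$$\mu(Y)\,h_t(x,y)/q_n\to1 .$$

The last condition covers all polycyclic groups, the solvable Baumslag–Solitar groups, $\mathbb Z_2\wr\mathbb Z$ and $\mathbb Z\wr\mathbb Z$; see the table in [BPS]. When $\psi(n)\asymp n^{1/3}$, the comparison (1) leaves a factor $e^{O(t^{1/3})}$ undetermined, and Theorem B reduces it to $1+o(1)$. The earlier exact asymptotics that we know for general covers with amenable group concern abelian groups [KS] and nilpotent groups (Alexopoulos, Ishiwata and Katsuda; see [Ka]).

Several ideas in the proofs are borrowed. Averaging the logarithm of a solution against a weight goes back to Nash [N]; see also [NS]. Our weight is the law of a bridge, and (5) below is a jump process version of the energy identity for Schrödinger bridges [CGP, GLR]. The measure $\nu$ comes from Nummelin splitting [Nu], in the spirit of the Lyons–Sullivan discretization [LS]. We analyze it with the Birman–Schwinger principle.

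In the rest of Chapter 1 we put complexes and graphs in a common framework. Chapter 2 proves the inequalities we need, and Chapter 3 deduces Theorem A and gives examples. Chapter 4 constructs $\nu$. Chapter 5 proves Theorem B and recovers (1).

## 1.2 Geometry and Analysis of the Complexes

Throughout, $X$ is a complete, connected, noncompact, admissible Euclidean complex as in [P1]. It has length metric $d_X$ and energy form $\mathcal E(f,f)=\int|\nabla f|^2d\mu$.

**Definition 1.2.1.** $X$ has *bounded geometry* if for each $R$ there is $C_R$ such that every ball $B$ of radius $r\le R$ and every Lipschitz function $f$ satisfy
$$C_R^{-1}r^{\dim X}\le\mu(B)\le C_Rr^{\dim X},\qquad \|f-f_B\|_{2,B}\le C_Rr\|\nabla f\|_{2,B}.$$

We always assume this. It is derived from bounds on degrees, angles and edge lengths in [P1, PvS], and it holds in the co-compact case.

By Sturm's theorems [St], applied to complexes in [P1, PvS], the heat kernel is continuous and symmetric, and $\int h_t(x,y)\,d\mu(y)=1$. His Gaussian bounds and parabolic Harnack inequality give, uniformly for $s\in[1,2]$,
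$$\begin{gathered}h_s(x,y)\le Ce^{-c\,d_X(x,y)^2},\\ h_s(x,y)\ge c_R\quad\text{and}\quad h_s(x,\cdot)\le C_R\,h_{2s}(y,\cdot)\qquad\text{if }d_X(x,y)\le R.\end{gathered} \tag{2}$$
We use no other local information, so the results also hold on manifolds of bounded geometry. The letters $c,C$ denote positive constants which may change from line to line, but never depend on the points or the time.

## 1.3 Chains over a Graph

**Definition 1.3.1.** Let $V$ be an infinite connected graph of bounded degree. Let $(M,m)$ be a measure space partitioned into *cells* $M_a$, $a\in V$, with $c\le m(M_a)\le C$. Write $d(x,y)$ for the graph distance between the cells of $x$ and $y$.

Let $k\ge0$ be a symmetric kernel with $\int k(x,y)\,dm(y)=1$ for all $x$. Denote its operator by $K$ and its iterates by $k_n$. We call $k$ a *chain over $V$* if

- (K1) $k(x,y)\ge c$ when $d(x,y)\le1$;
- (K2) $k(x,y)\le Ce^{-c\,d(x,y)^2}$;
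- (K3) $k(x,\cdot)\le Ck_2(y,\cdot)$ when $d(x,y)\le1$.

Balls of radius $r$ in $V$ have at most $e^{Cr}$ vertices. Directly from the definition, $k_n\le C$ for $n\ge1$, and
$$k_n(x,\cdot)\le Ck_{n+1}(y,\cdot)\ \text{ if }d(x,y)\le1,\qquad k_n(x,y)\ge e^{-Cn}\ \text{ if }d(x,y)\le n. \tag{3}$$

**Example 1.3.2.** On $\Gamma$, take one-point cells, $m(b)=\deg b$ and $k(a,b)=p_1(a,b)/\deg b$. This is a chain over $\Gamma$.

**Example 1.3.3.** Let $V$ be a maximal $1$-separated subset of $X$, and join its points when they are within distance $3$. This graph is connected, has bounded degree, and is quasi-isometric to $X$. Form Borel cells by assigning each point to a nearest point of $V$. By (2), $k=h_s$ is a chain over $V$, with constants uniform in $s\in[1,2]$.

# 2. Weighted Inequalities for Chains

## 2.1 Inequalities for One Chain

We first show that long jumps are controlled by short ones, even in the presence of a weight.

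**Lemma 2.1.1.** *Let $\beta,\Lambda>0$, and let $\rho>0$ satisfy $\rho(y)\le e^{\Lambda(1+d(x,y))}\rho(x)$ for all $x,y$. Every measurable $f$ with values in a Hilbert space satisfies*
$$\iint e^{-\beta d(x,y)^2}\rho(x)|f(x)-f(y)|^2\,dm\,dm\le C_{\beta,\Lambda}\iint_{d\le1}\rho(x)|f(x)-f(y)|^2\,dm\,dm .$$

*Proof.* Pairs in the same cell already appear on the right. Let $e(a,b)$ be the average of $|f(x)-f(y)|^2$ over $M_a\times M_b$. For $a,b$ at distance $r\ge1$, fix a geodesic $a=a_0,\dots,a_r=b$. Insert one point from each intermediate cell and average. This gives $e(a,b)\le r\sum_ie(a_{i-1},a_i)$.

We also have $\sup_{M_a}\rho\le e^{\Lambda(1+r)}\inf_{M_{a_{i-1}}}\rho$. A given edge lies on at most $e^{Cr}$ of the chosen geodesics of length $r$. The claim follows because $\sum_r re^{-\beta r^2+\Lambda(1+r)+Cr}$ converges. ∎

The next two lemmas will let us absorb polynomial factors and change the time.

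**Lemma 2.1.2.** *We have $k_n(x,y)\le Cn^{-1/4}$.*

*Proof.* Let $u=k_n(x,\cdot)=K^{n-1}k(x,\cdot)$. By the spectral theorem,
$$\tfrac12\iint k_2(y,z)(u(y)-u(z))^2=\langle(I-K^2)u,u\rangle\le k_2(x,x)\sup_{0\le s\le1}(1-s)s^{n-1}\le \frac Cn .$$
So the averages of $u$ on adjacent cells differ by at most $Cn^{-1/2}$. Since $\int u=1$, one of the first $\ell$ cells on any geodesic ray has average at most $C/\ell$. Every cell average is therefore at most $C/\ell+C\ell n^{-1/2}$. Take $\ell=\lceil n^{1/4}\rceil$. Then (K2) gives $k_{n+1}(x,y)=\int u\,k(\cdot,y)\,dm\le Cn^{-1/4}$. ∎

**Lemma 2.1.3.** *Given $\delta>0$, there are $n_0,c,C$ such that $k_n(x,y)\ge c\,k_j(x,y)^C$ whenever $n\ge n_0$ and $\delta n\le j\le3n/4$.*

*Proof.* Integrate $k_{j+1}(x,z)k_{n-j-1}(z,y)$ over the cell of $y$. By (3),
$$k_n(x,y)\ge c\,k_j(x,y)\,k_{n-j-2}(y,y)\ge c\,k_j(x,y)\,k_{2n}(y,y).$$
The last step uses that $k_{2i}(y,y)$ is nonincreasing in $i$, and uses (3) again if $n-j-2$ is odd.

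Now $k_{2i+2}(y,y)$ is the $i$-th moment of a spectral measure of $K^2$ whose mass is $k_2(y,y)\in[c,C]$. For large $n$ we have $1\le(n-1)/(j-2)\le2/\delta$. Jensen's inequality then gives $k_{2n}(y,y)\ge c\,k_{2j-2}(y,y)^{2/\delta}$. Finally, Cauchy–Schwarz gives $k_j(x,y)^2\le k_2(x,x)\,k_{2j-2}(y,y)$. ∎

## 2.2 An Inequality for Two Chains

In this section $(m,k,d)$ and $(m',k',d')$ are two chains on the same set, possibly over different graphs. We assume
$$c\le dm'/dm\le C,\qquad c(1+d)\le1+d'\le C(1+d). \tag{4}$$
Choose $\kappa>0$ so that $\theta=\kappa\,dm'/dm\le1/4$, and put
$$L=K-I,\qquad L'=\theta\,(K'-I).$$
The factor $\theta$ makes $L'$ symmetric with respect to $m$. Integrals and inner products refer to $m$ unless we indicate otherwise.

Given points $x$ and $y$, we replace their point masses by
$$\varphi=c_Ae^{-Ad(x,\cdot)},\qquad\chi=c_Ae^{-Ad(y,\cdot)}.$$
Here $A$ is any constant so large that $\sup_x\int e^{-Ad(x,\cdot)/2}<\infty$. We choose $c_A\le1$ so that $\int\varphi\le1$ and $\int\chi\le1$ for all $x,y$.

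**Proposition 2.2.1.** *There is $B\ge1$ such that for all $x,y$ and all $t>0$,*
$$\langle e^{tL'}\varphi,\chi\rangle\ge\langle e^{tL}\varphi,\chi\rangle^{2B}.$$

*Proof.* Write $Z=\langle e^{tL}\varphi,\chi\rangle$ and $Z'=\langle e^{tL'}\varphi,\chi\rangle$. For $0\le s\le t$ set
$$u=e^{sL}\varphi,\qquad v=e^{(t-s)L}\chi,\qquad w=e^{sL'}\varphi,\qquad\rho=uv/Z.$$
Then $\rho$ is a probability density for each $s$. Define
$$F_1(s)=\int\rho\log(v/u),\qquad F_2(s)=\int\rho\log w .$$
We will show that $BF_1+F_2$ is nondecreasing, and then evaluate it at both ends.

*Step 1: a priori bounds.* By (K2) and (4), $K\varphi\le C\varphi$ and $K'\varphi\le C\varphi$. Hence $e^{-s}\varphi\le u,w\le e^{Cs}\varphi$, and $v$ compares with $\chi$ in the same way. For fixed $t,x,y$, the logarithms of $u,v,w$ thus grow at most linearly in space and have bounded $s$-derivatives. Both $\rho$ and $|\partial_s\rho|$ are bounded by a multiple of $\varphi$. This justifies the differentiations and the uses of Fubini's theorem below.

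We also need one bound which is uniform in time. If $d(z,z')\le1$ and $j\ge1$, then (3) and $K\varphi\le C\varphi$ give
$$K^j\varphi(z)\le CK^{j+1}\varphi(z')\le C'K^j\varphi(z').$$
The outer inequality also holds for $j=0$. Summing the exponential series gives $u(z)\le C'u(z')$, and similarly for $v$.

Write $[f]=f(z')-f(z)$, and define functions of the pair $(z,z')$ by
$$\xi=\tfrac12[\log(v/u)],\qquad\eta=\tfrac12[\log\rho],\qquad\gamma=[\log w],\qquad\sigma=\sqrt{\rho(z)\rho(z')}.$$
We have just shown that $|\xi|+|\eta|\le C(1+d(z,z'))$, with $C$ independent of $s,t,x,y$. In particular, Lemma 2.1.1 applies to $\rho$ for either chain, with uniform constants.

*Step 2: derivatives.* Exchanging $z$ and $z'$ fixes $\sigma$ and reverses the signs of $\xi,\eta,\gamma$. Moreover,
$$\rho(z)=\sigma e^{-\eta},\qquad u(z)v(z')/Z=\sigma e^{\xi},\qquad u(z')v(z)/Z=\sigma e^{-\xi}.$$
Since $Z\partial_s\rho=vLu-uLv$, symmetrization gives, for $f$ of at most linear growth,
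$$\int f\,\partial_s\rho=-2\iint k\sigma f(z)\sinh\xi=\iint k\sigma\,[f]\sinh\xi .$$
In the same way,
$$\int\rho\,\partial_s\log(v/u)=-\frac1Z\int(uLv+vLu)=-2\iint k\sigma(\cosh\xi-\cosh\eta).$$
We have $\xi\sinh\xi-\cosh\xi+1\ge\xi^2/2$ and $\cosh\eta-1\ge\eta^2/2$. Therefore
$$\frac{dF_1}{ds}=2\iint k\sigma\,(\xi\sinh\xi-\cosh\xi+\cosh\eta)\ge E_1:=\iint k\sigma(\xi^2+\eta^2). \tag{5}$$
Next, $\int\rho\,\partial_s\log w=\kappa\iint k'\rho(z)(e^\gamma-1)\,dm'dm'$. Symmetrizing again, we find
$$\frac{dF_2}{ds}=\iint k\sigma\gamma\sinh\xi+\kappa\iint k'\sigma\big(\cosh(\gamma-\eta)-\cosh\eta\big)\,dm'dm'. \tag{6}$$

*Step 3: monotonicity.* Put $E_2=\iint k'\sigma\gamma^2\,dm'dm'$, which is finite by Step 1. Apply Lemma 2.1.1 to $\log w$ for the second chain, and to $\log\rho$ for the first. The Gaussian decay in (K2) absorbs all factors $e^{C(1+d)}$. With (K1) and (4) we obtain
$$\iint k\sigma\gamma^2e^{2|\xi|}\le CE_2,\qquad\iint k'\sigma\eta^2e^{|\eta|}\,dm'dm'\le CE_1 .$$
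In (6), use Cauchy–Schwarz together with the elementary bounds
$$|\sinh\xi|\le|\xi|e^{|\xi|},\qquad\cosh(\gamma-\eta)-\cosh\eta\ge\tfrac14\gamma^2-\eta^2e^{|\eta|}.$$
This gives, for some constant $B\ge1$,
$$\frac{dF_2}{ds}\ge-C\sqrt{E_1E_2}+\frac\kappa4E_2-CE_1\ge-BE_1 .$$
By (5), $BF_1+F_2$ is nondecreasing.

*Step 4: endpoints.* Jensen's inequality says that $\int\rho\log(g/\rho)\le\log\int g$. Recall that $\varphi$ and $\chi$ are at most $1$ and have integral at most $1$. At $s=0$ we have $u=w=\varphi$ and $v=Z\rho/\varphi$, so
$$BF_1+F_2=B\log Z-B\int\rho\log\frac\varphi\rho-(B-1)\int\rho\log\varphi\ \ge\ B\log Z .$$
At $s=t$ we have $v=\chi$ and $u=Z\rho/\chi$, so
$$\begin{aligned}BF_1+F_2&=-B\log Z+\int\rho\log\frac{w\chi}\rho+(B-1)\int\rho\log\frac\chi\rho+B\int\rho\log\chi\\&\le-B\log Z+\log Z'.\end{aligned}$$
Hence $\log Z'\ge2B\log Z$. ∎

# 3. Large Time Heat Kernel Estimates for X

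## 3.1 Comparing Kernels on X and Γ

We now pass from Proposition 2.2.1 to pointwise values in discrete time. Let $(M,m,k)$ and $(M',m',k')$ be chains over $V$ and $V'$, and let $\Phi:V\to V'$ be a quasi-isometry. Fix any $r$ for which $\Phi(V)$ is $r$-dense. Call $x\in M_a$ and $x'\in M'_{a'}$ *matched* if $d'(\Phi a,a')\le r$.

**Theorem 3.1.1.** *There are $c,C$ such that, for all matched pairs $(x,x')$ and $(y,y')$ and all $n\ge1$,*
$$k'_n(x',y')+e^{-n}\ge c\,k_n(x,y)^C .$$
*The same holds with the chains exchanged.*

*Proof.* We first move both chains to one space. Let $W\subset M\times M'$ be the set of matched pairs. Each section $W_x\subset M'$ or $W^{x'}\subset M$ is a nonempty union of boundedly many cells. On $W$, consider the measures
$$\frac{dm(x)\,dm'(x')}{m'(W_x)}\qquad\text{and}\qquad\frac{dm(x)\,dm'(x')}{m(W^{x'})}.$$
The first projects to $m$ and the second to $m'$. Pulling back the cells and kernels therefore gives two chains on $W$ with the same iterates as before, and they satisfy (4). So we may work in the setting of Section 2.2, with $x'=x$ and $y'=y$. Condition (4) is symmetric in the two chains. We may also assume that $n$ is large, since otherwise the term $e^{-n}$ suffices.

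By (3), $k'_i(x,z)\ge e^{-Ci}$ for $i=1+d'(x,z)$. By (4), we can thus fix $A$ so large that
$$\varphi\le C\sum_{i\ge1}e^{-i}k'_i(x,\cdot),\qquad\chi\le C\sum_{i\ge1}e^{-i}k'_i(y,\cdot). \tag{7}$$
Take $t=n$ in Proposition 2.2.1.

To bound $Z$ below, note that (K2) gives $k(x,\cdot)\le C\varphi$ and $k(y,\cdot)\le C\chi$. The coefficient of $K^{n-2}$ in the series for $e^{nL}$ is at least $c/\sqrt n$. Hence
$$k_n(x,y)\le C\langle K^{n-2}\varphi,\chi\rangle\le C\sqrt n\,Z .$$

To bound $Z'$ above, consider the process generated by $L'$. It waits at $z$ for an exponential time of rate $\theta(z)$, and then takes a step of $K'$. Set $\delta=\frac12\inf\theta$. The number of steps by time $n$ lies stochastically between Poisson variables of means $2\delta n$ and $n/4$. So it belongs to $[\delta n,n/2]$ except with probability at most $2e^{-cn}$. Using $\varphi\le1$, $\int\chi\le1$ and (7), we get
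$$Z'\le2e^{-cn}+\sum_{\delta n\le j\le n/2}\langle K'^j\varphi,\chi\rangle\le2e^{-cn}+C\sum_{\delta n\le j\le n/2}\ \sum_{i,l\ge1}e^{-i-l}k'_{i+j+l}(x,y).$$
When $i+l\le n/4$, Lemma 2.1.3 gives $k'_{i+j+l}(x,y)\le Ck'_n(x,y)^c$. The remaining terms of the inner sum total at most $Ce^{-n/8}$. Therefore $Z'\le Cn\,(k'_n(x,y)+e^{-n})^c$.

Since $Z^{2B}\le Z'$, we conclude that
$$k_n(x,y)^{2B}\le Cn^{B+1}\big(k'_n(x,y)+e^{-n}\big)^c .$$
If $k_n(x,y)>0$, Lemma 2.1.2 gives $n\le Ck_n(x,y)^{-4}$, which absorbs the power of $n$. ∎

*Proof of Theorem A.* Let $n=\lfloor t\rfloor$. Apply Theorem 3.1.1 to the chain $h_{t/n}$ of Example 1.3.3, whose $n$-th iterate is $h_t$, and to the chain of Example 1.3.2. For $r$ large, every $x$ is matched with $\Phi x$.

Since $d_\Gamma(\Phi x,\Phi y)\le n$, we have $p_n(\Phi x,\Phi y)\ge e^{-Cn}$. We also have $d_X(x,y)\le Cn$. Cut a geodesic from $x$ to $y$ into $n$ equal pieces, and integrate over unit balls around the division points. The lower bound in (2) gives $h_t(x,y)\ge e^{-Cn}$. Thus $e^{-n}$ is bounded by a fixed positive power of either kernel, and it can be absorbed in both directions. ∎

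## 3.2 Examples

**Example 3.2.1.** Suppose $X$ is quasi-isometric to a finitely generated group $G$, which need not act on it. Write $p_n=p_n(e,e)$. Theorem A gives
$$C^{-1}p_{\lfloor t\rfloor}^{\,C}\le h_t(x,x)\le Cp_{\lfloor t\rfloor}^{1/C}\qquad\text{for every }x\in X,\ t\ge1.$$
Suppose also that $p_{\ell n}\le Cp_n^2$ for some integer $\ell$. This holds, for instance, if $-\log p_n\asymp n^\alpha(\log n)^\beta$ with $\alpha>0$. Iterating gives $p_{\ell^jn}\le C_jp_n^{2^j}$, so a fixed power can be traded for a dilation of time. Since $p_n$ is nonincreasing, we obtain $h_t(x,x)\approx p_{2\lceil t\rceil}$ uniformly in $x$. For such groups, (1) holds at every point and without an action.

**Example 3.2.2.** We show that the exponent in Theorem A is needed. Let $\Gamma$ be the wedge $\{(i,j)\in\mathbb Z^2:|j|\le i\}$, with an infinite rooted binary tree attached at each vertex $(i,-i)$. Let $o=(1,0)$.

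For simple random walk on $\mathbb Z^2$, the coordinates $i+j$ and $i-j$ are independent simple walks. Starting from $o$, both stay positive for $n$ steps with probability at least $c/n$, and laziness only increases this. So with probability at least $c/n$, the walk on $\Gamma$ is in a fixed set of $Cn^2$ vertices at time $n$. By Cauchy–Schwarz,
$$p_{2n}(o,o)\ge c\sum_zp_n(o,z)^2\ge cn^{-4}.$$

For $\varepsilon\le1$, form a one-dimensional complex $X_\varepsilon$ by giving horizontal edges length $1$ and all other edges length $\varepsilon$. It has bounded geometry and is quasi-isometric to $\Gamma$. We claim that for each $\ell\ge1$ there is an $\varepsilon$ with $h_t(o,o)=O(t^{-2\ell})$.

Let $T_i$ consist of the $i$-th column, its tree, and the $2i+1$ edges leaving the column to the right. The effective resistance in $T_i$ from any point of the column to infinity is at most $(2i+1)\varepsilon$. So a compactly supported $f$ satisfies $f^2\le(2i+1)\varepsilon\int_{T_i}|\nabla f|^2$ on the column. Integrating along the horizontal edges and using the spectral gap of the tree gives
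$$\int_{T_i}f^2\le C_0\big(\varepsilon(i+1)^2+1\big)\int_{T_i}|\nabla f|^2,$$
with $C_0$ absolute. Let $r$ be the horizontal coordinate, extended as a constant on each tree. For $R\ge1$, summing over $i$ yields
$$\int\frac{f^2}{(R+r)^2}\le C_0(\varepsilon+R^{-2})\,\mathcal E(f,f).$$

Choose $\varepsilon$ and $R$ so that $5\ell^2C_0(\varepsilon+R^{-2})\le1$. The weight $\omega=((R+r)^2+t)^\ell$ satisfies $\partial_t\log\omega+|\nabla\log\omega|^2\le5\ell^2(R+r)^{-2}$. If $u$ is the Dirichlet heat kernel from $o$ in a bounded domain, then
$$\frac12\frac d{dt}\int u^2\omega^2=\int u^2\omega^2\big(\partial_t\log\omega+|\nabla\log\omega|^2\big)-\mathcal E(u\omega,u\omega)\le0 .$$
At $t=1$ the integral is bounded independently of the domain, by (2). Exhausting $X_\varepsilon$ and using $\omega\ge t^\ell$ gives $t^{2\ell}h_{2t}(o,o)\le C$, as claimed.

# 4. Setup for Group Actions

From now on an infinite finitely generated group $G$ acts on $X$ by isometric automorphisms. A *bounded fundamental domain* is a bounded Borel set $Y$ whose translates $gY$, $g\in G$, partition $X$ up to a null set. If one exists, the action is proper and co-compact. By the Švarc–Milnor lemma, orbit maps are then quasi-isometries.

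## 4.1 A Random Walk on G Built from X

Let $K$ be the operator with kernel $h_1$, so that $0\le K\le I$. Define an equivariant isometry $J:\ell^2(G)\to L^2(X)$ by $J\delta_g=\mu(Y)^{-1/2}1_{gY}$. Then $JJ^*$ averages over each tile $gY$. Put
$$\varepsilon=\tfrac12\mu(Y)\inf_{Y\times Y}h_1\in(0,\tfrac12],\qquad U=K-\varepsilon JJ^*.$$
The kernel of $U$ is symmetric, lies between $h_1/2$ and $h_1$, and has row integrals $1-\varepsilon$. Thus $\|U\|\le1-\varepsilon$, and we can define
$$Q=(1-\varepsilon)I+\varepsilon^2J^*\sum_{j\ge0}U^jJ,\qquad\nu(g)=\langle Q\delta_e,\delta_g\rangle .$$

**Lemma 4.1.1.** *$\nu$ is a symmetric probability measure with full support and a finite exponential moment, and $Q$ is its Markov operator.*

*Proof.* $Q$ is equivariant and self-adjoint, and its entries are positive. Its row sums are $1-\varepsilon+\varepsilon^2\sum_j(1-\varepsilon)^j=1$. By (2), for small $\beta>0$ we have $\sup_x\int U(x,y)e^{\beta d_X(x,y)}d\mu(y)<1$. Summing the series gives $\sum_g\nu(g)e^{\beta d_X(o,go)}<\infty$ for $o\in Y$. ∎

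## 4.2 Comparing Spectra on X and G

We use the von Neumann trace of positive equivariant operators [Lü, §1.1]. It is $\operatorname{Tr}_GS=\langle S\delta_e,\delta_e\rangle$ on $\ell^2(G)$, and $\operatorname{Tr}_GS=\operatorname{Tr}(1_YS1_Y)$ on $L^2(X)$. The dimension of a closed invariant subspace is the trace of its projection. If there is a bounded equivariant injection from one such subspace into another, the first has dimension at most that of the second.

For a bounded self-adjoint equivariant operator $S$, let $\operatorname{ind}S=\operatorname{Tr}_G1_{(-\infty,0)}(S)$. This is the largest dimension of a closed invariant subspace on which $\langle Sf,f\rangle<0$ for all $f\ne0$, because $1_{(-\infty,0)}(S)$ is injective on any such subspace. Consequently $\operatorname{ind}$ is nonincreasing in $S$, and $\operatorname{ind}(P^*SP)=\operatorname{ind}S$ for invertible equivariant $P$. For any bounded equivariant $P$, polar decomposition gives $\operatorname{ind}(I-PP^*)=\operatorname{ind}(I-P^*P)$.

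Let $\tau_X$ and $\tau_\nu$ be the measures on $[0,1]$ obtained by applying $\operatorname{Tr}_G$ to the spectral projections of $I-K$ and $I-Q$. They agree to first order at the bottom of the spectrum, in the following sense.

**Lemma 4.2.1.** *For $0<\lambda<\varepsilon$,*
$$\tau_\nu\big([0,\lambda-\lambda^2/\varepsilon)\big)\le\tau_X\big([0,\lambda)\big)\le\tau_\nu\big([0,\lambda)\big).$$

*Proof.* Let $D=(1-\varepsilon)I-U\ge0$, and let $T=(\varepsilon-\lambda)I+D$, which is positive and invertible. Then $I-K-\lambda=T-\varepsilon JJ^*$, so
$$\tau_X([0,\lambda))=\operatorname{ind}\big(I-\varepsilon T^{-1/2}JJ^*T^{-1/2}\big)=\operatorname{ind}\big(I-\varepsilon J^*T^{-1}J\big).$$
Since $(\varepsilon-\lambda)(I-\varepsilon T^{-1})=\varepsilon DT^{-1}-\lambda$, this equals $\operatorname{ind}(L_\lambda-\lambda)$, where
$$L_\lambda=\varepsilon J^*D(\varepsilon-\lambda+D)^{-1}J .$$
From $I-U=\varepsilon+D$ we get $L_0=I-Q$. The functional calculus for $D$ gives $L_0\le L_\lambda\le\frac{\varepsilon}{\varepsilon-\lambda}L_0$. The monotonicity of $\operatorname{ind}$ finishes the proof. ∎

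# 5. Sharp Comparison of Heat Kernels on X and G

We use two published results. By Kesten's theorem [Ke], the even return probabilities of a symmetric random walk with generating support decay exponentially exactly when $G$ is nonamenable. By [PtS], any two such walks with finite second moment have even return probabilities which are equivalent under $\approx$.

## 5.1 The Nonamenable Case

Here $-\log p_n(e,e)\asymp n$, so Example 3.2.1 gives (1). Theorem A extends the comparison off the diagonal.

## 5.2 The Amenable Case

We first compare the traces
$$\Theta(t)=\int_Yh_t(x,x)\,d\mu=\int(1-s)^t\,d\tau_X(s),\qquad q_n=\int(1-s)^n\,d\tau_\nu(s).$$
Since $G$ is infinite and amenable, $\psi(n)\to\infty$ and $\psi(n)=o(n)$.

**Lemma 5.2.1.** *For fixed $\delta\in(0,1]$, as $n\to\infty$,*
$$(1-o(1))\max\Big\{q_{\lceil(1+\delta)n\rceil},\ q_ne^{-64\psi(n)^2/(\varepsilon n)}\Big\}\le\Theta(n)\le(1+o(1))\,q_n .$$

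*Proof.* An inequality between distribution functions passes to integrals of nonnegative decreasing functions. Applying this to $\tau_X$ restricted to $[0,\varepsilon)$, Lemma 4.2.1 gives
$$\Theta(n)\le q_n+(1-\varepsilon)^{n-1}\Theta(1)=(1+o(1))q_n .$$

For the lower bound, let $0<s\le\varepsilon/4$ and $\lambda=s+4s^2/\varepsilon$. Then $\lambda\le2s$, so $\lambda-\lambda^2/\varepsilon\ge s$. Lemma 4.2.1 gives $\tau_X([0,\lambda))\ge\tau_\nu([0,s))$. We also have $1-\lambda\ge(1-s)e^{-16s^2/\varepsilon}$. Hence, for every $s_0\le\varepsilon/4$,
$$\Theta(n)\ge\int_{[0,s_0)}(1-s)^ne^{-16ns^2/\varepsilon}\,d\tau_\nu(s).$$

First take $s_0=2\psi(n)/n$, which tends to $0$. The part of $q_n$ coming from $s\ge s_0$ is at most $e^{-ns_0}=q_n^2$. So $\Theta(n)\ge e^{-64\psi(n)^2/(\varepsilon n)}q_n(1-q_n)$.

Next take $s_0=\delta\varepsilon/16$. The integrand is then at least $(1-s)^{(1+\delta)n}$. So $\Theta(n)\ge q_{\lceil(1+\delta)n\rceil}-e^{-ns_0}$, and the last term is negligible because $\psi(n)=o(n)$. ∎

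It remains to pass from the trace to individual points. The next lemma is a version for complexes of Avez's ratio limit theorem [Av].

**Lemma 5.2.2.** *As $t\to\infty$, we have $\Theta(t)/\Theta(\lfloor t\rfloor)\to1$ and $\mu(Y)h_t(x,y)/\Theta(t)\to1$, uniformly for $d_X(x,y)\le R$.*

*Proof.* $\Theta$ is nonincreasing and log-convex, so $\Theta(t+1)/\Theta(t)$ increases to a limit which is at most $1$. By Lemma 5.2.1, $\Theta$ decays subexponentially, so the limit is $1$. This proves the first claim.

Let $F_s(x)=h_s(x,\cdot)\in L^2(X)$, so that $\langle F_s(x),F_s(y)\rangle=h_{2s}(x,y)$. Invariant nonnegative functions on $X\times X$ have the same integral over $Y\times X$ as over $X\times Y$. Expanding the square therefore gives
$$\int_Y\int_Xh_1(z,z')\|F_s(z)-F_s(z')\|^2=2\Theta(2s)-2\Theta(2s+1)=o(\Theta(2s)). \tag{8}$$

Use the cells of Example 1.3.3, and let $\rho=e^{-Ad(x,\cdot)}$ with $A$ large. Then $\sum_g\sup_{gY}\rho\le C\int\rho\le C$. If $d_X(x,y)\le R$, then (2) gives
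$$h_1(x,z)h_1(y,z')\le C_R\,\rho(z)e^{-c\,d(z,z')^2}.$$
By Jensen's inequality, Lemma 2.1.1 and (K1),
$$\begin{aligned}\|F_{s+1}(x)-F_{s+1}(y)\|^2&\le\iint h_1(x,z)h_1(y,z')\|F_s(z)-F_s(z')\|^2\\&\le C_R\iint\rho(z)h_1(z,z')\|F_s(z)-F_s(z')\|^2 .\end{aligned}$$
Split the $z$-integral into tiles and use (8). With $t=2s+2$, we obtain $\|F_{t/2}(x)-F_{t/2}(y)\|^2=o(\Theta(t))$, uniformly for $d_X(x,y)\le R$.

We may assume $R\ge1+\operatorname{diam}Y$. Then each $x$ is within $R$ of every point of some tile. The average of $\|F_{t/2}\|^2$ on that tile is $\Theta(t)/\mu(Y)$. Hence $\|F_{t/2}(x)\|^2=(1+o(1))\Theta(t)/\mu(Y)$, and the same follows for $h_t(x,y)=\langle F_{t/2}(x),F_{t/2}(y)\rangle$. ∎

*Proof of Theorem B.* Since $q_n$ is nonincreasing, it is enough to treat $\delta\le1$. Lemmas 4.1.1, 5.2.1 and 5.2.2 give the two-sided bound. The logarithmic statement follows because $\psi(n)^2/n=o(\psi(n))$. The last statement follows because in that case $\psi(n)^2/n\to0$. ∎

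Taking $\delta=1$ and applying [PtS] to $\nu$ recovers (1) for every amenable group. Together with Section 5.1, this gives Pivarski's theorem in full.

Two questions remain open here. We do not know whether another choice of $\nu$ makes the ratio in Theorem B converge when $\psi(n)$ is not $o(\sqrt n)$. We also do not know whether the conclusion of Example 3.2.1 holds for every finitely generated group.
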